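# Coincidence clusters and the Nielsen and Reidemeister bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For maps $f_1,f_2$ between manifolds of arbitrary dimensions, Koschorke estimated the minimum numbers of coincidence components and of coincidence points by a nonstabilized Nielsen number from below and by the Reidemeister number from above. We give a short, self-contained proof of his theorem. It rests on counting components of the open set where $f_1$ and $f_2$ are close. For targets of dimension at least three, both upper bounds follow from one use of the homotopy extension theorem and the formula $s(tz)=t\,s(z)$.

## 1 Introduction

The purpose of this note is to simplify the proof of the main general theorem of Koschorke [K2], on which the computations of minimum numbers in that paper are based.

Let $M$ and $N$ be connected smooth manifolds without boundary, of dimensions $m,n\ge1$, and let $M$ be compact. We regard a pair of continuous maps as one map $F=(f_1,f_2)\colon M\to N\times N$. Its coincidence set is
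$$C=C(F)=F^{-1}(\Delta),$$
where $\Delta$ is the diagonal. As $F'$ ranges over the maps homotopic to $F$, let $MC(F)$ be the least number of points of $C(F')$, and let $MCC(F)$ be the least number of path components.

These numbers are estimated by means of the space
$$E(F)=\{(x,\theta)\in M\times N^I \mid \theta(0)=f_1(x),\ \theta(1)=f_2(x)\}.$$
The *Reidemeister number* is $R(F)=\#\pi_0(E(F))$. Constant paths define a map $\tilde g\colon C\to E(F)$, and the *Nielsen classes* are the sets
$$C_A=\tilde g^{-1}(A),\qquad A\in\pi_0(E(F)).$$
Generically they are closed submanifolds of $M$. The Nielsen number $N(F)$ counts those which do not bound in normal bordism. The strong Nielsen number $N^\#(F)$ counts those which do not bound in the embedded, nonstabilized sense (cf Definition 2.1).

**Theorem 1.1** (Koschorke [K2, Theorem 1.2]).

(i) *$N(F)$ and $N^\#(F)$ are finite homotopy invariants.*

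(ii) *Neither number changes when $f_1$ and $f_2$ are interchanged.*

(iii) *We have*
$$0\le N(F)\le N^\#(F)\le MCC(F)\le MC(F).$$
*If $n\ne2$, then $MCC(F)\le R(F)$. If $(m,n)\neq(2,2)$, then $MC(F)\le R(F)$ or $MC(F)=\infty$.*

(iv) *If $m=n$, then $N(F)$ and $N^\#(F)$ both equal the classical Nielsen number.*

The substantial claims are the two upper bounds. The earlier proofs ([K1, 4.7 and 4.8] and [K2, Theorem 3.1]; see also the accounts in [K3] and [K4]) unite two pieces of a Nielsen class at a time, along an arc $\sigma$. They make $f_1\sigma$ an embedding and put a homotopy $f_1\sigma\simeq f_2\sigma$ in good position with respect to it. They then flatten both maps on a tube around $\sigma$ and insert the homotopy along the normal rays, while controlling the new coincidences. Finally they contract the result, using balls in both $M$ and $N$.

Our proof needs no embedded arc in $N$, no insertion along normal rays and no iteration. Fix a tubular neighbourhood $U$ of $\Delta$, and call the coincidences lying in one component of $F^{-1}(U)$ a *cluster*. The argument separates into two independent facts.

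- Over $F^{-1}(U)$ the map $F$ is a section of a vector bundle. Coning this section makes each cluster path connected, and makes a finite cluster a point (Lemma 3.3).
- If $n\ge3$, a generic disc misses $\Delta$. This allows us to turn each Nielsen class into a single cluster *without changing the coincidence set* (Lemma 4.1).

The count of clusters also gives the lower bound.

Several ideas are borrowed. Arcs, general position and coning all occur in [K1] and [K2]. The device of first bringing the maps close together along an arc, by a homotopy which keeps the coincidence set fixed, is modelled on Jiang's "special homotopies" in fixed point theory [J], which build on Shi [S]. The lower bound adapts the neighbourhood argument of [K1, 4.6]. For $n=1$ we use the classical tubing of hypersurfaces (cf Meeks–Patrusky [MP]). Parts (i), (ii) and (iv) are the usual bordism arguments (cf [K1]), written out here for $N^\#$ as well. Our contribution is the reduction of (iii) to clusters, in arbitrary codimension and for both minimum numbers at once.

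Parts (i) and (ii) are proved in Section 2, part (iii) in Sections 3 and 4, and part (iv) in Section 5.

**Conventions 1.2.** A map to $N\times N$ is *generic* if it is smooth and transverse to $\Delta$. No result of [K1]–[K4] is used. We rely on transversality, general position and tubular neighbourhoods (cf Hirsch [H]), and on three further textbook facts.

(a) Let $W$ be a compact manifold. A homotopy from $a$ to $b\colon W\to N$ which is stationary on $\partial W$ yields an isomorphism $a^*TN\cong b^*TN$ which is the identity over $\partial W$.

(b) Any finite subset of a connected manifold lies in the interior of an embedded closed ball.

(c) Given a map from a metric space to a manifold, every homotopy of its restriction to a closed subset extends to a homotopy of the map (Borsuk [B, IV.8]).

## 2 The Nielsen numbers $N$ and $N^\#$

A path $\sigma$ between coincidence points is a *Nielsen path* if $f_1\sigma\simeq f_2\sigma$ rel endpoints. A path in $E(F)$ between two values of $\tilde g$ is precisely a Nielsen path together with such a homotopy. Hence two points lie in the same Nielsen class if and only if a Nielsen path joins them.

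Let $F$ be generic. Then $C$ is a closed manifold, each $C_A$ is a union of components of $C$, and $df_1-df_2$ induces an isomorphism
$$\bar g^\#\colon\nu(C,M)\cong f_1^*TN|C.$$

**Definition 2.1.** A *nulbordism* of $C_A$ consists of

- a compact manifold $W$ with $\partial W=C_A$;
- an extension $W\to E(F)$ of $\tilde g|C_A$, whose projection to $M$ we call $q$;
- a stable isomorphism $TW\oplus q^*f_1^*TN\cong q^*TM\oplus\mathbb R$, given on $\partial W$ by $\bar g^\#$ and the inward normal.

It is *strong* if $W$ is a neat submanifold of $M\times[0,\infty)$ with boundary $C_A\times\{0\}$, the map $q$ is the projection, and the stable isomorphism comes from an isomorphism $\nu(W)\cong q^*f_1^*TN$ extending $\bar g^\#$.

$N(F)$ is the number of $A$ such that $C_A$ has no nulbordism, and $N^\#(F)$ is the number of $A$ such that $C_A$ has no strong nulbordism. The Nielsen numbers of an arbitrary pair are those of a close generic approximation.

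This spells out the definitions in [K2, Section 2]. Empty classes bound, so for generic $F$
$$0\le N(F)\le N^\#(F)\le\#\{A\mid C_A\neq\emptyset\}<\infty.\tag{2.1}$$

*Proof of Theorem 1.1(i).* Let $H=(h_1,h_2)\colon M\times[0,\infty)\to N\times N$ be a homotopy from $F$ to $F'$, equal to $F$ for $t\le\frac13$ and to $F'$ for $t\ge\frac23$. The projection $E(H)\to M\times[0,\infty)$ is a pullback of the path fibration. So $E(H)\to[0,\infty)$ is a fibration, and the fibre inclusions give bijections
$$\pi_0(E(F))\cong\pi_0(E(H))\cong\pi_0(E(F')).\tag{2.2}$$
In particular $R$ is a homotopy invariant.

Now let $F$ and $F'$ be generic, and choose $H$ generic. For $A\in\pi_0(E(H))$, the part of the Nielsen class $C_A(H)$ in $M\times[0,1]$ is a bordism from $C_A(F)$ to $C_A(F')$. It carries constant paths and the normal isomorphism $dh_1-dh_2$.

Suppose $C_A(F')$ has a (strong) nulbordism, and attach it at level $1$. We obtain a (strong) nulbordism $W$ of $C_A(F)$, except that its data refer to $E(H)$ and $h_1^*TN$. To correct the paths, apply the retraction $E(H)\to E(F)$ which sends $(x,t,\theta)$ to $x$ together with the path
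$$f_1(x)\xrightarrow{\ h_1(x,\cdot)\ }h_1(x,t)\xrightarrow{\ \theta\ }h_2(x,t)\xrightarrow{\ h_2(x,\cdot)^{-1}\ }f_2(x),$$
the three durations being in the ratio $t:1:t$. To correct the bundle, apply 1.2(a) to the homotopy $h_1(x,ut)$, $u\in I$, which is stationary on $\partial W$.

Thus $C_A(F)$ bounds (strongly) if $C_A(F')$ does. Reversing the homotopy gives the converse. Finiteness is (2.1). ∎

*Proof of Theorem 1.1(ii).* Take $F$ generic. Reversing paths identifies $E(f_1,f_2)$ with $E(f_2,f_1)$ and preserves the Nielsen classes. On a (strong) nulbordism $W$ for $(f_1,f_2)$, the paths form a homotopy $f_1q\simeq f_2q$ which is stationary on $\partial W$. Let $\phi\colon q^*f_1^*TN\cong q^*f_2^*TN$ be given by 1.2(a). Reverse the paths and change the bundle data by $-\phi$. On $\partial W$ this replaces $df_1-df_2$ by $df_2-df_1$, so we have a (strong) nulbordism for $(f_2,f_1)$. The converse follows by symmetry. ∎

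## 3 Clusters of coincidence points

In this section $F$ is any continuous pair. Use $(y,v)\mapsto(y,\exp_yv)$, after shrinking the fibres, to identify $TN$ with an open neighbourhood $U$ of $\Delta$. The diagonal becomes the zero section, and the first coordinate becomes the bundle projection. Hence on the open set
$$V=V(F)=F^{-1}(U)$$
the map $F$ is a section $s$ of $f_1^*TN$, with zero set $C$.

**Definition 3.1.** A *cluster* of $F$ is a nonempty intersection of $C$ with a component of $V$. The number of clusters is denoted by $k(F)$. It is finite since $C$ is compact.

The second coordinate of $t\,s(x)\in U$, $t\in I$, runs from $f_1(x)$ to $f_2(x)$. These paths extend $\tilde g$ continuously over $V$. So every cluster lies in one Nielsen class, and (2.1) gives
$$N^\#(F)\le k(F)\qquad\text{for generic }F.\tag{3.1}$$

**Proposition 3.2.** $N^\#(F)\le MCC(F)$.

*Proof.* Choose an open set $O\supset C$ with $\overline O\subset V$, and discard its components which miss $C$. Then $O$ has at most $\#\pi_0(C)$ components. By compactness, a sufficiently close generic approximation $F'$ maps $\overline O$ into $U$ and $M-O$ into the complement of $\Delta$. That is, $C(F')\subset O\subset V(F')$. Therefore
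$$N^\#(F)=N^\#(F')\le k(F')\le\#\pi_0(O)\le\#\pi_0(C).$$
By Theorem 1.1(i) we may minimize the right side over the homotopy class of $F$. ∎

**Lemma 3.3.**

(i) *If $C$ has finitely many path components, then $MCC(F)\le k(F)$.*

(ii) *If $C$ is finite, then $MC(F)\le k(F)$.*

(iii) *If $C$ is finite, $n\le2$ and $m>n$, then $MC(F)=0$.*

*Proof.* We work separately in each component $V_0$ of $V$ which meets $C$. Mark one point in each path component of $C\cap V_0$. By 1.2(b), some closed ball $B\subset V_0$ contains the marked points in its interior. Identify $B$ with the unit ball, trivialize $f_1^*TN|B$, and replace $s|B$ by
$$s'(tz)=t\,s(z),\qquad z\in\partial B,\ t\in I.\tag{3.2}$$
The linear homotopy from $s$ to $s'$ is stationary on $\partial B$, so the homotopy class of $F$ is unchanged.

The zero set of $s'$ in $B$ consists of the centre and the radii ending in $C\cap\partial B$. A point of $C\cap V_0$ outside $B$ is joined to a marked point by a path in $C$. Follow this path until it first meets $B$, and continue along a radius to the centre. This shows that the new coincidence set in $V_0$ is path connected, which proves (i).

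If $C$ is finite, all of $C\cap V_0$ is marked, and only the centre remains. This proves (ii).

In case (iii), every map $S^{m-1}\to\mathbb R^n-\{0\}$ is nulhomotopic. So we can use an extension of $s|\partial B$ without zeros in place of (3.2). ∎

## 4 The Reidemeister number as an upper bound

It remains to reduce the number of clusters.

**Lemma 4.1.** *Let $m,n\ge3$, and assume that $F$ is generic or that $C$ is finite. Then $F$ is homotopic to a map $F'$ with $C(F')=C$ and $k(F')\le R(F)$.*

*Proof.* In both cases $C$ is a closed submanifold of codimension at least $3$. Mark one point in each component. In each nonempty Nielsen class, join one marked point to each of the others by a Nielsen path $\sigma_j$. By general position we may take the $\sigma_j$ to be embedded arcs whose interiors miss $C$ and one another. Let $K$ be their union. Each Nielsen class lies in one component of $C\cup K$. So it suffices to deform $F$, without changing $C$, until it maps $K$ into $U$.

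Remove from $\sigma_j$ two short end pieces lying in $V$, leaving a compact arc $\alpha_j\subset M-C$. The path $F\sigma_j$ is homotopic rel endpoints to the path $(f_1\sigma_j,f_1\sigma_j)$ in $\Delta$, and $F$ maps the end pieces into $U$. Hence $F|\alpha_j$ is homotopic rel endpoints to a path in $U$. Since $\Delta$ has codimension $n\ge3$, general position first moves this path into $U-\Delta$, and then moves the two-dimensional homotopy, rel boundary, into $N\times N-\Delta$.

Let $Z$ be a closed neighbourhood of $C$ which misses all $\alpha_j$. Use the homotopies just found on the disjoint arcs $\alpha_j$, and the stationary homotopy on the rest of $(Z\cup K)-C$. This set is closed in $M-C$. By 1.2(c) we obtain a homotopy of
$$F|\colon M-C\longrightarrow N\times N-\Delta .$$
It is stationary on $Z-C$, so it extends continuously over $C$ by $F$. Its final map $F'$ satisfies $C(F')=C$ and $F'(K)\subset U$. ∎

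General position is not available when $n=1$, and there we argue directly.

**Lemma 4.2.** *If $n=1$, then $MCC(F)\le R(F)$. If $m=n=1$, then also $MC(F)\le R(F)$.*

*Proof.* For $N=\mathbb R$ both minimum numbers vanish. Let $N=\mathbb R/\mathbb Z$ and $f=f_1-f_2$. Consider the closed cooriented hypersurfaces $S\subset M$ whose intersection number with every loop $\gamma$ is $\deg(f\gamma)$. A regular level of a smooth approximation of $f$ is an example. Choose such an $S$ with the least number $r$ of components.

Wrapping a bicollar of $S$ once around the circle, and sending the rest of $M$ to $\frac12$, gives a map $f'$ with zero set $S$. It has the same degree as $f$ on every loop, so $f'\simeq f$. The pair $(f'+f_2,f_2)$ shows that $MCC(F)\le r$, and that $MC(F)\le r$ if $m=1$. We must prove $r\le R(F)$, and may assume $r\ge1$.

Suppose that the positive sides of two different components of $S$ face the same component of $M-S$. Join them there by a solid tube $D^{m-1}\times I$, and replace its two end discs by $\partial D^{m-1}\times I$, cooriented outwards. A loop enters the tube as often as it leaves, so intersection numbers are unchanged. But the number of components drops, a contradiction. The same applies to negative sides.

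Form the connected directed graph whose vertices are the components of $M-S$ and whose $r$ edges are the components of $S$. At most one edge enters each vertex and at most one leaves it, so the graph is a directed path or cycle. Hence every loop in $M$ has intersection number with $S$ divisible by $r$, and $f$ lifts to $\hat f\colon M\to\mathbb R/r\mathbb Z$. Writing $\hat\theta$ for a lift of $\theta$ to $\mathbb R$, we get a continuous map
$$E(F)\to\mathbb Z/r\mathbb Z,\qquad(x,\theta)\mapsto\hat f(x)+\hat\theta(1)-\hat\theta(0).$$
It is onto, since a loop of any degree can be appended to $\theta$. Thus $r\le R(F)$. ∎

*Proof of Theorem 1.1(iii).* The chain of inequalities follows from (2.1), Proposition 3.2 and the trivial bound $MCC\le MC$.

For the upper bounds, (2.2) allows us to replace $F$ by any homotopic pair. When estimating $MCC$, take $F$ generic. When estimating $MC$, assume that it is finite and take $C$ finite.

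- If $m<n$, a generic pair has no coincidences.
- If $m\ge n\ge3$, apply Lemma 4.1 and then Lemma 3.3(i) or (ii).
- If $n=1$, Lemma 4.2 gives the bound for $MCC$, and for $MC$ when $m=1$.
- If $m>n$ and $n\le2$, Lemma 3.3(iii) gives the bound for $MC$.

This covers all the cases claimed. ∎

## 5 The classical case $m=n$

Let $m=n$ and let $F$ be generic. Then $C$ is finite, and at each $x\in C$ we have the isomorphism $\bar g^\#\colon T_xM\to T_{f_1(x)}N$. Two distinct coincidence points *cancel* if they are joined by a Nielsen path $\sigma$ such that $\bar g^\#$ has opposite signs at its two ends, with respect to orientations of $\sigma^*TM$ and $\sigma^*f_1^*TN$.

The classical Nielsen number is the homotopy invariant which, on generic pairs, counts the classes that cannot be partitioned into cancelling pairs. For oriented manifolds these are the classes of nonzero index (cf Bogatyĭ–Gonçalves–Zieschang [BGZ, 3.5–3.6]). In general they are the classes of nonzero semi-index (cf Dobreńko–Jezierski [DJ]).

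*Proof of Theorem 1.1(iv).* It suffices to show that a class with a nulbordism splits into cancelling pairs, and that a class which so splits has a strong nulbordism.

The arcs of a nulbordism $W$ pair off the points of $C_A$. Each arc maps to $E(F)$, so it projects to a Nielsen path. Orient the arc and the pullbacks of $TM$ and $TN$ along it. The stable isomorphism of Definition 2.1 has constant sign, whereas the inward normal agrees with the orientation of the arc at exactly one end. Hence the two ends cancel.

Conversely, let $C_A$ be split into cancelling pairs, and assume $m\ge2$. For each pair, with its path $\sigma$, take the curve $(\sigma(t),t(1-t))$ in $M\times[0,\infty)$. Since $m+1\ge3$, a perturbation rel endpoints makes these curves disjoint embedded arcs, vertical near their ends. Let $W$ be their union. The projections of the arcs are still Nielsen paths along which the ends cancel. In particular $q\colon W\to M$ has a lift to $E(F)$ extending $\tilde g$.

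Choose orientations along each arc as before, and orient $\nu(W)$ by $TW\oplus\nu(W)=q^*TM\oplus\mathbb R$. The tangent points up at one end and down at the other, so the identification of $\nu(W)$ with $TM$ preserves orientation at exactly one end. The two prescribed isomorphisms $\nu(W)\to q^*f_1^*TN$ at the ends therefore have the same sign. They extend over the arc because $GL_n^+(\mathbb R)$ is connected. Thus $W$ is a strong nulbordism.

Finally let $m=1$. By homotopy invariance we may take $F$ to be a pair of distinct constants if $N=\mathbb R$, and $F(x)=(ax+\frac12,\,bx)$ with $a,b\in\mathbb Z$ if $M=N=\mathbb R/\mathbb Z$. All coincidence points then have the same sign. So only empty classes split into cancelling pairs, and these bound strongly. ∎
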